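\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Homeomorphic Sobolev extensions in space]{Homeomorphic Sobolev extensions in space and the inner area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a diffeomorphism from the boundary of a smooth Jordan domain in $\R^3$ onto the unit sphere. We determine the least $W^{1,p}$-energy of a homeomorphic extension of $\varphi$ for $1\le p<2$, up to constants that depend only on $p$. For $p=1$ it is the mean area of the least disks spanning the preimages of circles. The planar theory breaks down at every exponent: there is a Lipschitz boundary homeomorphism of a Jordan domain onto the sphere with no homeomorphic $W^{1,1}$-extension.
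\end{abstract}
\maketitle

\section{Introduction}

By a \emph{Jordan domain} in $\R^n$ we mean a bounded domain whose closure is homeomorphic to a closed ball. Given a homeomorphism between the boundaries of two such domains, one wants to know whether it extends to a homeomorphism of the closures that lies in $W^{1,p}$, and how small the energy of the extension can be. In the plane the answer is given by the inner distance $d_I$. This was shown for $p>1$ by Koski, Onninen and Xu \cite{KOX}, and for $p=1$ by Koskela, Li, Zhou and Zhu \cite{KLZZ}.

\begin{theoremA}[\cite{KLZZ}]\label{thm:A}
Let $\Omega\subset\R^2$ be a Jordan domain and $x_0\in\Omega$. A homeomorphism $\psi\colon\partial\D\to\partial\Omega$ has a homeomorphic $W^{1,1}$-extension if and only if $d_I(\psi(\cdot),x_0)$ is integrable on $\partial\D$. The extension can then be chosen with inverse in $W^{1,1}$.
\end{theoremA}

The problem in space was posed by Hencl, Koski and Onninen \cite{HKO}. For maps of the sphere they gave a sufficient condition in terms of the lengths of the images of a dyadic grid. We know of no published quantity that bounds the least energy in space both from above and from below. Our purpose is to find one.

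Let $\B$ and $\S$ be the unit ball and sphere of $\R^3$. Call a Jordan domain $X\subset\R^3$ \emph{smooth} if $\cl X$ is diffeomorphic to $\cl\B$. For a diffeomorphism $\varphi\colon\partial X\to\S$ set
\[
E_p(\varphi):=\inf_h\|Dh\|_{L^p(X)},
\]
where $h\colon\cl X\to\cl\B$ runs over all homeomorphisms in $W^{1,p}(X)$ that extend $\varphi$.

The role of the inner distance is taken over by an area. A \emph{weight} is a continuous function $\rho\colon\cl X\to[0,\infty)$. The \emph{inner $\rho$-area} of a rectifiable Jordan curve $\Gamma\subset\partial X$ is
\[
A_\rho(\Gamma):=\inf_f\int_\D\rho(f)\,|\partial_1f\times\partial_2f|,
\]
where $f\colon\cl\D\to\cl X$ is Lipschitz and maps $\partial\D$ onto $\Gamma$ with degree $\pm1$. The disks $f$ need not be embedded. We write $A$ for $A_1$. Let $C(\xi,r)\subset\S$ be the circle with center $\xi$ and spherical radius $r$, and define the \emph{Plateau integral}
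\[
\mathcal P(\varphi):=\int_\S\int_0^\pi A\bigl(\varphi^{-1}(C(\xi,r))\bigr)\,dr\,d\mathcal H^2(\xi).
\]

\begin{thm}\label{thm:one}
There is an absolute constant $C$ such that
\[
C^{-1}\mathcal P(\varphi)\le E_1(\varphi)\le C\,\mathcal P(\varphi)
\]
for every smooth Jordan domain $X\subset\R^3$ and every diffeomorphism $\varphi\colon\partial X\to\S$. The upper bound is achieved by a bi-Lipschitz extension.
\end{thm}

The curves in $\mathcal P(\varphi)$ are filled independently of each other. Injectivity, which is a global constraint, is thus reduced to a family of separate Plateau problems. Read for the inverse map, the theorem says that injectivity costs only a constant factor in the cofactor energy.

\begin{cor}\label{cor:cof}
Let $\Omega\subset\R^3$ be a smooth Jordan domain and let $f\colon\cl\B\to\cl\Omega$ be a Lipschitz map whose restriction to $\S$ is a diffeomorphism onto $\partial\Omega$. Then there is a bi-Lipschitz homeomorphism $F\colon\cl\B\to\cl\Omega$ with the same boundary values such that
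\[
\int_\Omega|DF^{-1}|=\int_\B|\cof DF|\le C\int_\B|\cof Df|,
\]
where $C$ is an absolute constant.
\end{cor}

In the plane $|\cof Df|=|Df|$, so this is a spatial counterpart of the statement about the inverse in Theorem~\ref{thm:A}.

For $p>1$ the disks must also avoid piling up in the same place, and weights measure this. A \emph{net} is a Lipschitz map $\nu\colon[-1,1]^2\to\S$ that sends the boundary of the square to one point, its \emph{pole}, and maps the open square diffeomorphically onto the rest of $\S$. Its \emph{loops} are the Jordan curves $\gamma_{i,s}:=\nu(\{z_i=s\})$, where $i=1,2$ and $|s|<1$. With $p'$ the conjugate exponent, put
\[
\mathcal D_p(\varphi,\nu):=\sup_{\|\rho\|_{L^{p'}(X)}\le1}\ \sum_{i=1}^2\int_{-1}^1A_\rho\bigl(\varphi^{-1}(\gamma_{i,s})\bigr)\,ds .
\]
We fix an explicit net $\nu_0$ in \eqref{eq:conical} and set $\mathcal D_p(\varphi):=\inf_{\omega\in SO(3)}\mathcal D_p(\varphi,\omega\circ\nu_0)$.

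\begin{thm}\label{thm:p}
Let $1\le p<2$. There is a constant $C_p$, depending only on $p$, such that
\[
C_p^{-1}\mathcal D_p(\varphi)\le E_p(\varphi)\le C_p\,\mathcal D_p(\varphi)
\]
for every smooth Jordan domain $X\subset\R^3$ and every diffeomorphism $\varphi\colon\partial X\to\S$. Moreover, $E_p(\varphi)\le C_p\Lip(\nu)\,\mathcal D_p(\varphi,\nu)$ for every net $\nu$.
\end{thm}

For $p>1$ this appears to be new even when $X=\B$.

An extension that need not be injective also provides spanning surfaces, by the coarea formula, but their genus is unrestricted. That the surfaces above are disks is essential. In the plane, every Lipschitz homeomorphism from the boundary of a Jordan domain onto the circle has a homeomorphic $W^{1,2}$-extension, namely the harmonic one. Nothing of this survives in space.

\begin{thm}\label{thm:example}
There are a Jordan domain $X\subset\R^3$ of finite inner diameter and a Lipschitz homeomorphism $\varphi\colon\partial X\to\S$ that has no homeomorphic $W^{1,1}$-extension.
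\end{thm}

By Kirszbraun's theorem this $\varphi$ has a Lipschitz extension with values in $\cl\B$. Hence the existence of a continuous $W^{1,p}$-extension does not imply that of a homeomorphic one, for any $1\le p\le\infty$. Applied to $\varphi^{-1}$, the example also shows that the last assertion of Theorem~\ref{thm:A} fails in space.

Two things are not proved here. Theorems~\ref{thm:one} and~\ref{thm:p} are estimates for smooth data, uniform in the domain and in the map; we do not show that finiteness of $\mathcal P$ or $\mathcal D_p$ suffices for a nonsmooth boundary map to extend. Also, the exponents $p\ge2$ are not covered by the estimates.

The planar models for our construction are the extensions along shortest curves of Hencl and Pratelli \cite{HP} and of Pratelli and Radici \cite{PR}. We replace shortest curves by the embedded disks of Meeks and Yau \cite{MY}, and we disentangle these by Dehn's classical cut-and-paste; see \cite[Chapter~4]{Hem}. That area minimization removes superfluous intersections is the theme of \cite{MY,FHS}. Cut-and-paste handles only two families of disks, since a third would create triple points. The point of the nets is that two families suffice: all loops pass through the pole, and the remaining coordinate can be changed near a single point at no cost. Projection to a skeleton, used in Sections~\ref{sec:one} and~\ref{sec:p}, goes back to Federer and Fleming \cite{FF} and, for Sobolev maps, to White \cite{Whi}. Curves that bound small surfaces but no small embedded disks were found in \cite{AT,HST}.

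Section~\ref{sec:prelim} fixes notation and lists the tools. Section~\ref{sec:uncross} contains the main construction. Theorem~\ref{thm:one} and Corollary~\ref{cor:cof} are proved in Section~\ref{sec:one}, Theorem~\ref{thm:p} in Section~\ref{sec:p}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Matrices carry the operator norm, and PL means piecewise linear. Constants $C$ are absolute and constants $C_p$ depend only on $p$. Terms $O(\cdot)$ may depend on the domain, the boundary map, the net and the weights at hand.

Until Section~\ref{sec:example}, $X$ is a smooth Jordan domain and $\varphi\colon\partial X\to\S$ is a diffeomorphism. By Smale's theorem \cite{Sma}, $\varphi$ extends to a diffeomorphism $\Phi\colon\cl X\to\cl\B$, which we fix. An extension of $\varphi$ is \emph{regular} if it is a bi-Lipschitz homeomorphism of $\cl X$ onto $\cl\B$ that is $C^1$ outside a closed set of measure zero.

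\subsection{Nets}
Let $\nu$ be a net with pole $N$. On the box $Q:=[-1,1]^2\times[0,1]$ define
\[
\Theta(z_1,z_2,z_3):=N+(1-z_3)\bigl(\nu(z_1,z_2)-N\bigr),\qquad \Psi:=\Phi^{-1}\circ\Theta .
\]
Then $\Lip(\Theta)\le C\Lip(\nu)$. The map $\Theta$ sends the top and the four sides of $Q$ to $N$, and it is a diffeomorphism from the rest of $Q$ onto $\cl\B\setminus\{N\}$. The \emph{walls} are the rectangles $W_{i,s}:=Q\cap\{z_i=s\}$ for $i=1,2$ and $|s|<1$. The image $\Theta(W_{i,s})$ is a disk with boundary $\gamma_{i,s}$. We also use the smaller boxes
\[
Q_\eta:=[-1+\eta,1-\eta]^2\times[0,1-\eta].
\]
Adding a strip of $\partial X$ to a spanning disk shows that
\begin{equation}\label{eq:cont}
\bigl|A_\rho(\varphi^{-1}(\gamma_{i,s}))-A_\rho(\varphi^{-1}(\gamma_{i,s'}))\bigr|=O(|s-s'|),
\end{equation}
uniformly for weights with a common bound.

We need two particular nets with pole $N=e_3$. The \emph{round net} is the inverse stereographic image of $(\tan\frac{\pi z_1}2,\tan\frac{\pi z_2}2)$. It is Lipschitz because the spherical metric is $2|dw|/(1+|w|^2)$. Its loop $\gamma_{i,s}$ is a circle of spherical radius $\frac\pi2(1-s)$. Averaging with respect to the Haar probability measure therefore gives
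\begin{equation}\label{eq:average}
\int_{SO(3)}\sum_{i=1}^2\int_{-1}^1A\bigl(\varphi^{-1}(\omega\gamma_{i,s})\bigr)\,ds\,d\omega=\pi^{-2}\,\mathcal P(\varphi).
\end{equation}

For the second net, let $b(z):=\bigl((1-z_1^2)^{-1}+(1-z_2^2)^{-1}\bigr)^{-1}$. This function is concave and Lipschitz on the square, smooth and positive inside, and zero on the boundary. Hence $v(z):=(z,-b(z))/|(z,b(z))|$ is a bi-Lipschitz map of the square onto the lower hemisphere, and a diffeomorphism in the interior. Set
\begin{equation}\label{eq:conical}
\nu_0(z):=N+2|v_3(z)|\,v(z).
\end{equation}
This is the point where the ray from $N$ in the direction $v(z)$ leaves the ball. For this net the first two components of $\Theta^{-1}(y)$ are those of $v^{-1}\bigl((y-N)/|y-N|\bigr)$. Denoting them by $\zeta_1,\zeta_2$, we have
\begin{equation}\label{eq:zeta}
|\nabla\zeta_i(y)|\le C/|y-N|\qquad\text{for }y\in\B.
\end{equation}

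\subsection{Preliminary results}
We use Alexander's theorem in the following form: a properly embedded PL disk cuts a PL $3$-ball into two PL $3$-balls \cite{Moi}. We also use the geometric version of Dehn's lemma.

\begin{thm}[Meeks--Yau \cite{MY}]\label{thm:MY}
Let $Y$ be a smooth Riemannian $3$-ball with strictly convex boundary and let $\Gamma\subset\partial Y$ be a smooth Jordan curve. Among all Lipschitz disks spanning $\Gamma$ there is one of least area, and it is smooth and properly embedded.
\end{thm}

Finally we describe a family of maps attached to a cubical grid of side $\varepsilon$ in $\R^3$. Let $G$ be its $1$-skeleton and $G^*$ that of the dual grid. Suppose that $R$ is given on $G$ and maps each edge onto itself by a bi-Lipschitz map fixing the endpoints. Assign an exponent $\kappa_F\in[0,1]$ to each face and each cube $F$, and let $c_F$ be the center of $F$. Extend $R$ first to the faces and then to the cubes by
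\begin{equation}\label{eq:R}
R\bigl(c_F+r(x-c_F)\bigr):=c_F+r^{\kappa_F}\bigl(R(x)-c_F\bigr),\qquad x\in\partial F,\ 0<r\le1 .
\end{equation}
If all exponents are positive, $R$ extends to a homeomorphism of $\R^3$, locally bi-Lipschitz off $G^*$. If they all vanish, $R$ maps $\R^3\setminus G^*$ onto $G$. In every case, in a cube $P$ on whose edges $R$ is $\Lambda$-Lipschitz,
\begin{equation}\label{eq:DR}
|DR(x)|\le\frac{C\Lambda\varepsilon}{\dist(x,G^*)},\qquad
\int_P\Bigl(\frac{\varepsilon}{\dist(x,G^*)}\Bigr)^p dx\le C_p\,\varepsilon^3\quad(p<2).
\end{equation}
Indeed, if $r$ and $r'$ are the radial parameters of $x$ in the cube and in the face, then $|DR(x)|\le C\Lambda/(rr')$ and $\dist(x,G^*)\le C\varepsilon rr'$.

\section{Homeomorphisms from two families of disks}\label{sec:uncross}

Fix a net $\nu$. For a PL surface $D\subset Q$ and a weight $\rho$, write
\[
a_\rho(D):=\int_{\Psi(D)}\rho\,d\mathcal H^2 .
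\]
A \emph{sheet of type $(i,s)$} is a PL disk embedded in $Q$ that coincides with $W_{i,s}$ in a neighborhood of $\partial Q$.

\begin{lem}\label{lem:sheet}
For every weight $\rho$, the infimum of $a_\rho(D)$ over the sheets of type $(i,s)$ is at most $A_\rho(\varphi^{-1}(\gamma_{i,s}))$.
\end{lem}

\begin{proof}
We may assume $\rho>0$, since adding a small constant to $\rho$ changes the area of a given disk only slightly. Write $W=W_{i,s}$. Take a Lipschitz disk spanning $\varphi^{-1}(\gamma_{i,s})$ and carry it to $\cl\B$ by $\Phi$; all areas are measured in $X$ with the weight $\rho$. We modify this disk in several steps, each of which adds arbitrarily little area.

Fix a small $\eta_0$ and let $\gamma_0:=\Theta(\partial(W\cap Q_{\eta_0}))$. Adding $\Theta(W\setminus Q_{\eta_0})$, which has area $O(\eta_0)$, gives a disk spanning $\gamma_0$. Contract this disk toward the origin by a factor $\lambda_0$ close to $1$, and add the annulus formed by the curves $\lambda\gamma_0$ with $\lambda_0\le\lambda\le1$. The new disk avoids $N$, so it lies in $\Theta(Q_\eta)$ for some $\eta<\eta_0$. Pull it back by $\Theta$ and add the part of $W$ between $Q_{\eta_0}$ and $Q_\eta$. We obtain a Lipschitz disk in $Q_\eta$ spanning $\partial(W\cap Q_\eta)$.

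On $Q_\eta$, the area $a_\rho$ comes from a continuous Riemannian metric. Contract the disk slightly toward the center of $W\cap Q_\eta$, and choose a smooth convex body $Y$ in the interior of $Q_\eta$ containing the contracted box. After adding a thin annulus in $W$, the disk spans $\partial Y\cap W$ inside $Y$. Approximate the metric uniformly by a smooth one, and multiply it by a conformal factor close to $1$ with a large outward normal derivative on $\partial Y$. Then $\partial Y$ is strictly convex, and Theorem~\ref{thm:MY} gives an embedded disk $D_0\subset Y$ of no larger area in this metric. A fine PL approximation of $D_0\cup(W\setminus Y)$ is the required sheet.
\end{proof}

The next lemma does not control the area of any single sheet. It controls their sum, and it does so for several weights at once. This is what makes the case $p>1$ possible.

\begin{lem}\label{lem:uncross}
Let $D_1,\dots,D_m$ be sheets of distinct types and let $W_1,\dots,W_m$ be the corresponding walls. Given finitely many weights and $\tau>0$, there is a PL homeomorphism $g$ of $Q$, equal to the identity near $\partial Q$, such that for each of the given weights
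\[
\sum_ja_\rho\bigl(g^{-1}(W_j)\bigr)\le\sum_ja_\rho(D_j)+\tau .
\]
\end{lem}

\begin{proof}
A \emph{system} will mean a locally injective PL map into $Q$ of a finite disjoint union of disks, which agrees near $\partial Q$ with a collection of distinct walls, has no triple points, and crosses itself transversally along double curves. A double curve is either closed or an arc with endpoints on $\partial Q$.

We first show how to remove a closed double curve $c$ from a system. The two branches along $c$ are co-oriented. An ordering of them therefore determines a direction on $c$, and the opposite ordering determines the opposite direction. So the branches are not interchanged by a circuit of $c$, and the preimage of $c$ consists of two disjoint circles. They bound subdisks $E'$ and $E''$ of the domain.

If $E'$ and $E''$ are disjoint, interchange them. The two resulting branches touch along $c$ without crossing, and we push them apart. If $E''\subset E'$, remove $E'$ and glue in $E''$ instead; the case $E'\subset E''$ is symmetric. In each case we get a system with the same boundary and with fewer closed double curves. Each piece of the old system is used at most once, and the push can be as small as we wish. Thus the total area, for each of the given weights, grows by arbitrarily little.

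After finitely many steps no closed double curve is left. A double arc starts at a crossing point of the boundaries of two different walls, so it is an intersection of two different disks and ends at the other crossing point. Therefore the disks of the final system are sheets. Two of them are disjoint if their walls are parallel, and meet in a single arc otherwise.

Now consider the sheets with $i=1$. If some of them are already disjoint, these form a system together with one more sheet, after a small perturbation into general position. Applying the above procedure inductively, we make all sheets with $i=1$ disjoint. We do the same for $i=2$. The union of two disjoint families in general position has no triple points, so one more application gives sheets $D_j'$ that intersect in the same pattern as the walls $W_j$. Their total area exceeds that of the $D_j$ by at most $\tau$.

Choose a box $Q'$ in the interior of $Q$ so large that the sheets agree with the walls outside $Q'$ and near $\partial Q'$. Extend the identity of $\partial Q'$ by mapping each double arc to the corresponding vertical segment. The double arcs in a sheet are disjoint and cut it into disks, so we can extend further to a PL homeomorphism of $\bigcup D_j'$ onto $\bigcup W_j$. Cut $Q'$ along the sheets with $i=1$, and then along the pieces of those with $i=2$. By Alexander's theorem we obtain PL balls, whose boundaries correspond to those of the columns cut out by the walls. Coning over each of them defines $g$, with $g(D_j')=W_j$.
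\end{proof}

We now come to the main construction. A norm on $\R^M$ is \emph{monotone} if it is a nondecreasing function of the absolute values of the coordinates.

\begin{prop}\label{prop:main}
Let $\chi_1,\dots,\chi_M$ be weights, and let $\|\cdot\|$ be a monotone norm on $\R^M$ with dual norm $\|\cdot\|_*$. For $c\in[0,\infty)^M$ write $\rho_c:=\sum_kc_k\chi_k$, and put
\[
\Lambda:=\sup_{\|c\|_*\le1}\ \sum_{i=1}^2\int_{-1}^1A_{\rho_c}\bigl(\varphi^{-1}(\gamma_{i,s})\bigr)\,ds .
\]
For every $\tau>0$ there is a regular extension $h$ of $\varphi$ with
\[
\Bigl\|\Bigl(\int_X\chi_k|Dh|\Bigr)_{k=1}^M\Bigr\|\le C\Lip(\nu)\,\Lambda+\tau .
\]
\end{prop}

\begin{proof}
\emph{Step 1: choice of the sheets.}
Divide $[-1,1]$ into intervals of a small length $\delta$, with midpoints $s_j$. Let $K\subset[0,\infty)^M$ be the convex hull of all vectors
\[
\Bigl(\delta\sum_{i,j}a_{\chi_k}(D_{i,j})\Bigr)_{k=1}^M,
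\]
where $D_{i,j}$ is a sheet of type $(i,s_j)$. By the Hahn--Banach theorem and the monotonicity of the norm,
\[
\inf_{m\in K}\|m\|=\sup_{c\ge0,\ \|c\|_*\le1}\ \inf_{m\in K}\ c\cdot m .
\]
By Lemma~\ref{lem:sheet} and \eqref{eq:cont}, the right-hand side is at most $\Lambda+O(\delta)$. Choose a nearly optimal convex combination with rational coefficients, with common denominator $q$. It consists of $q$ sheets of each type $(i,s_j)$, all counted with the same coefficient $w:=\delta/q$.

Move these sheets by PL maps of $Q$ that act only on the coordinate $z_i$ and are close to the identity in the Lipschitz norm. In this way their types become distinct while their areas change arbitrarily little. Lemma~\ref{lem:uncross} now gives walls $W_l$, of which there are $q$ near each $W_{i,s_j}$, and a PL homeomorphism $g$ with
\begin{equation}\label{eq:load}
\Bigl\|\Bigl(w\sum_la_{\chi_k}\bigl(g^{-1}(W_l)\bigr)\Bigr)_k\Bigr\|\le\Lambda+O(\delta).
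\end{equation}

\emph{Step 2: concentrating the gradient on the sheets.}
Fix $\eta<\delta$ so small that all $W_l$ meet the interior of $Q_\eta$, and $g$ is the identity outside that interior. Let $X':=\Psi(Q_\eta)$. Consider homeomorphisms
\[
T(z):=\bigl(f_1(z_1),f_2(z_2),f_3(z_3)\bigr)
\]
of $Q_\eta$ with $f_i$ increasing and PL. For $i=1,2$ we let $f_i'$ approach, as a measure, the sum of point masses $(1-\eta)w$ at the levels of the walls $W_l$ of direction $i$. Eventually $|f_i-\id|\le C\delta$. We let $f_3'$ concentrate at the top level $1-\eta$.

Put $u:=T\circ g\circ\Psi^{-1}$ on $X'$, and let $\rho$ be one of the $\chi_k$. By the coarea formula,
\[
\int_{X'}\rho\,|\nabla u_i|=\int f_i'(s)\,a_\rho\bigl(g^{-1}(Q_\eta\cap\{z_i=s\})\bigr)\,ds .
\]
The last factor is continuous in $s$, because $g$ is PL and $\Psi$ is smooth on $Q_\eta$. Since $\Psi$ is Lipschitz and constant on the top and sides of $Q$, the top and sides of $Q_\eta$ have $a_\rho$-area $O(\eta)$. Hence we can fix $T$ so that, for all $\rho=\chi_k$,
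\begin{equation}\label{eq:u}
\int_{X'}\rho\,|Du|\le w\sum_la_\rho\bigl(g^{-1}(W_l)\bigr)+O(\delta).
\end{equation}

\emph{Step 3: restoring the boundary values.}
The maps $T_\theta:=(1-\theta)\id+\theta T$, $0\le\theta\le1$, are homeomorphisms of $Q_\eta$, since they act monotonically on each coordinate. Let $o$ be the center of $Q_\eta$ and let $\lambda_0<1$. Define a bi-Lipschitz homeomorphism $H$ of $Q_\eta$ by
\begin{align*}
H\bigl(o+\lambda_0(z-o)\bigr)&:=o+\lambda_0\bigl(T(g(z))-o\bigr), && z\in Q_\eta,\\
H\bigl(o+\lambda(z-o)\bigr)&:=o+\lambda\bigl(T_{\theta}(z)-o\bigr), && z\in\partial Q_\eta,\ \lambda_0\le\lambda\le1,
\end{align*}
where $\theta=(1-\lambda)/(1-\lambda_0)$. It is the identity on $\partial Q_\eta$. In the thin outer layer, regard $\lambda$ and $z$ as functions on $X'$. There
\[
|D(H\circ\Psi^{-1})|\le\frac{|T(z)-z|}{1-\lambda_0}\,|\nabla\lambda|+B,
\]
with $B$ independent of $\lambda_0$. The coarea formula gives
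\[
\limsup_{\lambda_0\to1}\int_{X'}\rho\,|D(H\circ\Psi^{-1})|
\le\int_{X'}\rho\,|Du|+\int_{\partial Q_\eta}|T(z)-z|\,da_\rho(z).
\]
On the bottom of $Q_\eta$ we have $|T(z)-z|\le C\delta$. On the other faces $|T(z)-z|\le3$, and their area is $O(\eta)$. So the last integral is $O(\delta)$.

Finally, set $h:=\Theta\circ H\circ\Psi^{-1}$ on $X'$ and $h:=\Phi$ on $\cl X\setminus X'$. This is a regular extension of $\varphi$. The set $X\setminus X'$ has measure $O(\eta)$, and $\Lip(\Theta)\le C\Lip(\nu)$. For $\lambda_0$ close to $1$, \eqref{eq:load} and \eqref{eq:u} therefore bound the norm in the statement by $C\Lip(\nu)\Lambda+O(\delta)$. It remains to take $\delta$ small.
\end{proof}

\section{The case $p=1$}\label{sec:one}

The level sets of a Sobolev homeomorphism are only topological disks. The following lemma replaces them by Lipschitz disks.

\begin{lem}\label{lem:lower}
Let $\zeta$ be a smooth function on $\B$ without critical points, and let $J$ be a bounded interval. Assume that for $s\in J$ the set $\{\zeta=s\}$ is the interior of a closed topological disk whose boundary $\gamma_s$ lies in $\S$, and that the lengths of the $\gamma_s$ are bounded. Let $h$ be a homeomorphic $W^{1,1}$-extension of $\varphi$ such that $u:=\zeta\circ h$ has an integrable gradient. Then, for every weight $\rho$,
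\[
\int_JA_\rho\bigl(\varphi^{-1}(\gamma_s)\bigr)\,ds\le C\int_X\rho\,|\nabla u| .
\]
\end{lem}

\begin{proof}
We may assume $\rho>0$. Take a cubical grid of small side $\varepsilon$, translated by a uniformly distributed random vector. Let $G$ be its $1$-skeleton and $G^*$ the dual one. Almost surely $u$ is locally absolutely continuous on $G\cap X$. Put
\[
n(s):=\sum_{x\in G\cap X,\ u(x)=s}\rho(x).
\]
The one-dimensional area formula and Fubini's theorem give
\begin{equation}\label{eq:count}
\mathbb E\int_Jn(s)\,ds\le3\varepsilon^{-2}\int_X\rho\,|\nabla u| .
\end{equation}
Let $f\colon\cl\D\to\cl X$ be a homeomorphism onto the closure of $\{u=s\}$ that is Lipschitz on $\partial\D$. For almost every $s$ and almost every grid, $f^{-1}(G)$ is a finite subset of $\D$, and $f$ omits the vertices of $G$.

Let $R\colon\R^3\setminus G\to G^*$ be the map \eqref{eq:R} for the dual grid, with all exponents zero and equal to the identity on $G^*$. Remove a small disk around each point of $f^{-1}(G)$. Then $R\circ f$ maps the rest of $\cl\D$ into the graph $G^*$. It maps the boundary of the hole corresponding to a point $x\in G$ into the boundary of the dual square pierced by the edge through $x$, with some degree $k$.

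We claim that $|k|\le1$. Take a short segment of the edge around $x$ that meets the level set only at $x$, and close it up to a simple loop $\ell$ in a small ball of $X$. If the hole is small enough, $\pm k$ is the linking number of $\ell$ with the image under $f$ of the boundary of the hole. Up to sign this number is unchanged by $h$. It is thus the intersection number of $h(\ell)$ with a small disk in the smooth surface $\{\zeta=s\}$. The loop meets this disk at a single point, where it either changes sides or does not. The claim follows.

Fill each hole by a homotopy, inside the boundary of its square, to a standard loop of degree $k$, followed by a Lipschitz disk of area $|k|\varepsilon^2$. Everywhere else the map takes values in the graph $G^*$. There we replace it by a nearby Lipschitz map with the same boundary values, which has area zero. Next, join $R\circ f|_{\partial\D}$ to $f|_{\partial\D}$ by the straight-line homotopy. By \eqref{eq:DR} its area is at most
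\[
C\varepsilon\int_{\varphi^{-1}(\gamma_s)}\frac{\varepsilon}{\dist(x,G)}\,d\mathcal H^1(x),
\]
which has expectation $O(\varepsilon)$.

The resulting disk lies within distance $C\varepsilon$ of $\cl X$. Project it to $\cl X$ by the nearest point map, which is $2$-Lipschitz there for small $\varepsilon$. Since $\rho$ is continuous and positive, for small $\varepsilon$ we get
\[
A_\rho\bigl(\varphi^{-1}(\gamma_s)\bigr)\le C\varepsilon^2\,\mathbb E\,n(s)+O(\varepsilon)
\]
for almost every $s$. Integrate over $J$, use \eqref{eq:count}, and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $h$ be a homeomorphic $W^{1,1}$-extension and $\xi\in\S$. Apply Lemma~\ref{lem:lower} with $\zeta(y)=|y-\xi|$, $J=(0,\sqrt2)$ and $\rho=1$. The curve $\gamma_s$ is $C(\xi,r)$ with $s=2\sin(r/2)$, so
\[
\int_0^{\pi/2}A\bigl(\varphi^{-1}(C(\xi,r))\bigr)\,dr\le C\int_X|Dh| .
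\]
Since $C(\xi,r)=C(-\xi,\pi-r)$, integration in $\xi$ gives $\mathcal P(\varphi)\le CE_1(\varphi)$.

Conversely, by \eqref{eq:average} some rotation $\nu$ of the round net satisfies
\[
\sum_{i=1}^2\int_{-1}^1A\bigl(\varphi^{-1}(\gamma_{i,s})\bigr)\,ds\le\mathcal P(\varphi).
\]
Apply Proposition~\ref{prop:main} with $M=1$ and $\chi_1=1$. As $\mathcal P(\varphi)>0$, we obtain a regular extension with $\int_X|Dh|\le C\,\mathcal P(\varphi)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cof}]
Let $\varphi:=(f|_\S)^{-1}$. The restriction of $f$ to the cap $\cl\B\cap\partial B(\xi,s)$ is a Lipschitz disk in $\cl\Omega$, and it spans the preimage under $\varphi$ of the boundary circle of the cap. By the coarea formula, the integral in $s$ of the areas of these disks is at most $\int_\B|\cof Df|$. Hence $\mathcal P(\varphi)\le C\int_\B|\cof Df|$. Let $F$ be the inverse of the bi-Lipschitz extension from Theorem~\ref{thm:one}. The equality in the statement is the change of variables formula.
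\end{proof}

\section{The case $1<p<2$}\label{sec:p}

The gradient produced by Proposition~\ref{prop:main} is concentrated near finitely many surfaces, and only its local averages are under control. For $p<2$ these averages suffice. Below, $\lambda P$ denotes the cube concentric with $P$ and $\lambda$ times as large.

\begin{lem}\label{lem:spread}
Let $1<p<2$ and $\tau>0$. For every sufficiently small $\varepsilon$, every regular extension $h$ of $\varphi$ satisfies
\[
E_p(\varphi)^p\le C_p\sum_P\varepsilon^{3-3p}\Bigl(\int_{X\cap3P}|Dh|\Bigr)^p+\tau ,
\]
where $P$ runs over the cubes of the grid $\varepsilon\Z^3$.
\end{lem}

\begin{proof}
Let $t:=100\varepsilon$, and let $X_t$ be the $t$-neighborhood of $X$. Extend $h$ to $\cl{X_t}$ by
\[
h(x):=\bigl(1+\dist(x,X)\bigr)\varphi(x^*),
\]
where $x^*$ is the point of $\partial X$ nearest to $x$. The extended map is a bi-Lipschitz homeomorphism onto $(1+t)\cl\B$, of class $C^1$ off a closed null set $Z$. On $X_t\setminus X$ we have $|Dh|\le L$, where $L$ depends only on $X$ and $\varphi$.

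For small $t$ there is a $2$-Lipschitz diffeomorphism $V\colon\cl X\to\cl{X_t}$, with $2$-Lipschitz inverse, that moves $\partial X$ along the normals. If $\tilde h\colon\cl{X_t}\to(1+t)\cl\B$ is a homeomorphism equal to $h$ on $\partial X_t$, then $(1+t)^{-1}\tilde h\circ V$ extends $\varphi$. So it is enough to find such an $\tilde h$ with the stated bound for its energy.

\emph{Choosing the edges.}
Let $\mathcal Q$ be the family of closed grid cubes at distance at most $\varepsilon$ from $X$. Move each of their vertices, independently and uniformly, within a ball of radius $\varepsilon/100$. Keep the other vertices fixed, and let $S$ be the trilinear interpolation. It is a homeomorphism of $\R^3$ with $|DS|\le2$. For an edge $e$ of a cube $P\in\mathcal Q$, put $\ell_e:=\int_{S(e)}|Dh|\,d\mathcal H^1$. The image of each point of $e$ has a probability density bounded by $C\varepsilon^{-3}$, so
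\[
\mathbb E\,\ell_e\le C\varepsilon^{-2}\int_{3P}|Dh| .
\]
The grid is bipartite and each vertex has six neighbors. By Chebyshev's inequality we can first place the even vertices so that every conditional expectation of an $\ell_e$ is at most $100\,\mathbb E\,\ell_e$. We then place the odd vertices so that every $\ell_e$ is at most $100$ times its conditional expectation. We may also require $\mathcal H^1(S(e)\cap Z)=0$, which holds almost surely. For this choice,
\begin{equation}\label{eq:edge}
\ell_e\le C\varepsilon^{-2}\int_{3P}|Dh|\qquad\text{for all edges $e$ of all }P\in\mathcal Q .
\end{equation}

\emph{Pushing the cubes toward their edges.}
Define maps $R_\kappa$ by \eqref{eq:R} as follows. On an edge that belongs only to cubes of $\mathcal Q$, let $R_\kappa$ be the reparametrization for which $h\circ S\circ R_\kappa$ has constant speed. On all other edges let it be the identity. Use the exponent $\kappa$ for the cubes of $\mathcal Q$ and their faces, and the exponent $1$ otherwise.

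For $\kappa>0$ the map $\tilde h_\kappa:=h\circ S\circ R_\kappa$ is a homeomorphism equal to $h$ near $\partial X_t$. It is locally Lipschitz off the dual $1$-skeleton $G^*$, so it belongs to $W^{1,p}$ by \eqref{eq:DR}.

If $P\notin\mathcal Q$, then $S(P)$ does not meet $X$ and $R_\kappa$ is the identity on the edges of $P$. By \eqref{eq:DR}, all these cubes together contribute at most $C_pL^p\,O(\varepsilon)$ to the energy, uniformly in $\kappa$.

Let $P\in\mathcal Q$. As $\kappa\to0$, we have $R_\kappa\to R_0$ and $DR_\kappa\to DR_0$ almost everywhere in $P$. The image of Lebesgue measure under $R_0$ is absolutely continuous with respect to length on the edges, so $S(R_0(x))\notin Z$ for almost every $x\in P$. Hence $D\tilde h_\kappa\to D\tilde h_0$ almost everywhere in $P$, and by \eqref{eq:DR} the convergence is dominated in $L^p$. The map $\tilde h_0$ factors through the edges of $P$, on which its speed is at most $C(\max_e\ell_e/\varepsilon+L\,\mathbf 1_{3P\not\subset X})$. Thus \eqref{eq:DR} and \eqref{eq:edge} give
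\[
\lim_{\kappa\to0}\int_P|D\tilde h_\kappa|^p
\le C_p\,\varepsilon^{3-3p}\Bigl(\int_{X\cap3P}|Dh|\Bigr)^p+C_pL^p\varepsilon^3\,\mathbf 1_{3P\not\subset X}.
\]
The last terms add up to $C_pL^p\,O(\varepsilon)$. Both errors are independent of $h$, so the lemma follows for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
We begin with the upper bound. For $p=1$ it is Proposition~\ref{prop:main} with the single weight $1$. Let $p>1$ and $\tau>0$, and take $\varepsilon$ from Lemma~\ref{lem:spread}. For each grid cube $P$ such that $3P$ meets $X$, choose a continuous function $\chi_P$ with $\mathbf 1_{3P}\le\chi_P\le\mathbf 1_{5P}$. We use the pair of dual norms
\[
\|m\|=\Bigl(\sum_P\varepsilon^{3-3p}|m_P|^p\Bigr)^{1/p},\qquad
\|c\|_*=\Bigl(\sum_P\varepsilon^{3}|c_P|^{p'}\Bigr)^{1/p'}.
\]
The cubes $5P$ have bounded overlap, so $\|\rho_c\|_{L^{p'}(X)}\le C\|c\|_*$. Thus $\Lambda\le C\,\mathcal D_p(\varphi,\nu)$ in Proposition~\ref{prop:main}. Applying Lemma~\ref{lem:spread} to the extension given by that proposition, we find
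\[
E_p(\varphi)^p\le C_p\bigl(\Lip(\nu)\,\mathcal D_p(\varphi,\nu)+\tau\bigr)^p+\tau .
\]
Let $\tau\to0$. The choice $\nu=\omega\circ\nu_0$ gives $E_p(\varphi)\le C_p\mathcal D_p(\varphi)$.

For the lower bound, let $h$ be a homeomorphic $W^{1,p}$-extension. Since $p<2$, the integral $\int_\S|y-\xi|^{-p}\,d\mathcal H^2(\xi)$ is bounded by $C_p$ uniformly in $y\in\B$. By Fubini's theorem there is $\xi\in\S$ with
\[
\int_X\frac{|Dh|^p}{|h-\xi|^p}\le C_p\int_X|Dh|^p .
\]
Choose a rotation $\omega$ with $\omega N=\xi$. The functions $\zeta_i\circ\omega^{-1}$ satisfy the hypotheses of Lemma~\ref{lem:lower} with $J=(-1,1)$, and the corresponding curves are the loops of $\omega\circ\nu_0$. By \eqref{eq:zeta} and H\"older's inequality,
\[
\sum_{i=1}^2\int_{-1}^1A_\rho\bigl(\varphi^{-1}(\omega\gamma_{i,s})\bigr)\,ds
\le C\int_X\rho\,\frac{|Dh|}{|h-\xi|}\le C_p\|\rho\|_{L^{p'}(X)}\|Dh\|_{L^p(X)}
\]
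for every weight $\rho$. Hence $\mathcal D_p(\varphi)\le C_pE_p(\varphi)$.
\end{proof}

\section{Lipschitz data without a homeomorphic extension}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We first construct one piece of the domain, depending on a large parameter $M$. All constants below are independent of $M$.

\emph{The piece.}
Take a torus of revolution $\Sigma$ with a tubular neighborhood $\Sigma\times[-1,1]$, where $\Sigma\times\{1\}$ is the outer side. Let $a$ be a meridian and $b$ the inner equator; they meet once. Let $\Sigma_0$ be $\Sigma$ with an open disk away from $a\cup b$ removed, and put
\[
U:=\Sigma_0\times[-1,1],\qquad \Gamma_t:=\partial\Sigma_0\times\{t\}.
\]
The fundamental group of $U$ is free on $a$ and $b$, and $\Gamma_t$ represents their commutator. In particular $\Gamma_t$ is not contractible in $U$.

The curves $a\times\{-1\}$ and $b\times\{1\}$ bound flat disks on the two sides of the shell $\Sigma\times[-1,1]$. In each of them replace a fixed small subdisk by the graph of $\beta(x)\sin(Kx_1)$, where $\beta$ is a fixed small bump function. For large $K$ this corrugated part has area at least $M$. Its inner diameter stays bounded, as one sees by moving in the $x_2$-direction. Thicken the two disks by very short normal segments and attach them to $U$ as $2$-handles. The two attaching curves cancel the two $1$-handles of $U$, so the result is a ball $Y$.

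Let $\Sigma_1$ be a smaller punctured torus in the interior of $\Sigma_0$ that contains $a\cup b$ in its interior. The handles turn $\Sigma_1\times\{\pm1\}$ into two disks $E^\pm\subset\partial Y$. Place $Y$ in the upper half of the unit ball. Join it to the lower half-space by a fixed solid tube that stays away from the handles and is attached inside $(\Sigma_0\setminus\Sigma_1)\times\{1\}$. The boundary of the resulting solid consists of $E^+$, $E^-$ and a surface $S_0$. The surface $S_0$ does not depend on $M$, and it coincides with the horizontal plane outside the unit ball.

\emph{The boundary map of the piece.}
Fix a bi-Lipschitz homeomorphism of $S_0$ onto the plane with two disjoint round disks $B^\pm$ removed. We take it to be the identity outside the unit ball, and to map the curves $\Gamma_t$, $|t|\le\frac12$, onto circles concentric with $B^-$. Extend it by bi-Lipschitz maps $E^\pm\to B^\pm$, whose constants may depend on $M$.

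Now compose with a $C$-Lipschitz homeomorphism of the plane that contracts each $B^\pm$ toward its center. We take it to be the identity outside slightly larger disks, which do not meet the above circles. If the contraction is strong enough, the composition $\varphi_M$ is $1$-Lipschitz on each of $E^\pm$. It is $C$-Lipschitz on $S_0$. The disks $E^+$ and $E^-$ are at a fixed distance from each other, and for $x\in S_0$ we have $\dist(x,\partial E^\pm)\le C\dist(x,E^\pm)$. It follows that $\varphi_M$ is $C$-Lipschitz for the Euclidean metric.

\emph{The domain.}
Let $P$ be a closed cube. Choose disjoint balls $B(x_k,2r_k)$, centered on its top face and meeting no other face, that converge to a point. In $B(x_k,r_k)$ insert a copy of the piece scaled by $r_k$, with $M=r_k^{-3}$. We are attaching balls with diameters tending to zero along disjoint disks, so the resulting solid is the closure of a Jordan domain $X$. Its inner diameter is finite.

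Define $\varphi\colon\partial X\to\partial P$ by the scaled maps $\varphi_M$ in the balls $B(x_k,r_k)$ and as the identity elsewhere. It displaces the points of $B(x_k,r_k)$ by at most $2r_k$, and so it is a Lipschitz homeomorphism. Since $P$ is bi-Lipschitz equivalent to $\cl\B$, it suffices to show that $\varphi$ has no homeomorphic $W^{1,1}$-extension $h\colon\cl X\to P$.

\emph{The lower bound.}
Let $h$ be any homeomorphic extension, and consider the $k$-th piece. Let $y_k$ be the common center of the circles $\varphi(\Gamma_t)$, $|t|\le\frac12$. Their radii fill an interval $J_k$ of length $c\,r_k$, with a fixed $c>0$. Put $u:=|h-y_k|$. For $s\in J_k$ the level set $\{u=s\}$ is the preimage of a hemisphere, and therefore a disk spanning one of the curves $\Gamma_t$.

Let $\alpha^+$ and $\alpha^-$ be any normal segments in the corrugated parts of the two handles. A $2$-handle with such a segment removed retracts onto its attaching annulus. Hence $\cl X\setminus(\alpha^+\cup\alpha^-)$ retracts onto the copy of $U$, and $\Gamma_t$ is not contractible in it. So each of the above level sets meets $\alpha^+\cup\alpha^-$, that is,
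\[
u(\alpha^+)\cup u(\alpha^-)\supset J_k .
\]
As the two segments were arbitrary, in at least one of the handles $u$ oscillates by at least $c\,r_k/2$ on every normal segment of the corrugated part. That part has area at least $Mr_k^2=r_k^{-1}$, and the segments are short enough for the Jacobian of the normal coordinates to exceed $\frac12$. If $h$ were in $W^{1,1}(X)$, integration along the segments would show that this handle contributes at least $c/4$ to $\int_X|Dh|$. There are infinitely many disjoint pieces, so this is impossible.
\end{proof}

\end{document}
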